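\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Degrees of freedom of helical flows]
{The number of degrees of freedom of three-dimensional viscous flows with helical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
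Viscous flows that are invariant under a screw motion are three-di\-men\-sional and stretch vorticity, yet they have a global attractor. We determine the order of its dimension in a pipe with no-slip walls. For every step $\sigma$, the upper bound linear in the Grashof number is attained by fixed smooth forces. In an annular pipe we obtain matching bounds uniformly in the step: the largest dimension is of order $\min(\sigma,1)\,G$, where $G$ is a Grashof number in which the axial force is divided by $1+\sigma$, and the attractor collapses to a point when $\min(\sigma,1)^2G$ is small. In a circular pipe the same law holds for $\sigma\ge1$. In both geometries, the planar description of small-step flows is valid for large times when $\sigma^2G$ is small and can fail when it is large.
\end{abstract}

\maketitle

\section{Introduction}

A flow has helical symmetry if it is unchanged by a one-parameter group of screw motions. The distance travelled along the axis during one turn is the \emph{step} $\sigma$. Such a flow is determined by its values on one cross section, and it is natural to ask how far it really is from a planar flow. Lopes Filho, Mazzucato, Niu, Nussenzveig Lopes and Titi \cite{LMNNT} proved that helical flows in a pipe become planar as $\sigma\to\infty$, on bounded time intervals and at fixed viscosity. They left for later the limit $\sigma\to0$ and the interplay between the step and small viscosity. The goal of this work is to answer these questions for the long-time dynamics, by computing the order of the dimension of the global attractor as a function of both parameters.

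We first review what is known. Mahalov, Titi and Leibovich \cite{MTL} showed that helical solutions of the Navier-Stokes equations are globally regular and have a finite-dimensional attractor. For rotating Hagen-Poiseuille flow they give a bound linear in the Reynolds number, which does not decay as the step grows. We are not aware of any growing lower bound in the helical class.

For planar flows with no-slip walls, the dimension is at most a constant times the Grashof number $G$, see \cite{T}. On the torus the bound improves to $G^{2/3}(1+\log G)^{1/3}$ \cite{CFT}, which is optimal up to the logarithm \cite{Liu}. The first growing lower bound with no-slip walls is recent: Kostianko, Ilyin, Stone and Zelik \cite{KISZ} obtained $G^{2/3}$, leaving a gap with the linear upper bound. In \cite{Liu,KISZ} the force oscillates on a scale that shrinks as $G$ grows. The same is true of the sharp three-dimensional bounds of \cite{IKZ}, which concern a regularized model. To our knowledge, matching bounds have not been available for the Navier-Stokes equations with no-slip walls, nor with a fixed smooth force.

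Our main result gives such bounds for helical flows. For a force $f=(f_H,f_3)$ and viscosity $\nu$, set
\begin{equation}\label{Gdef}
 G=\frac1{\nu^2}\Big(\|f_H\|_{L^2}^2+\frac{\|f_3\|_{L^2}^2}{(1+\sigma)^2}\Big)^{1/2},
 \qquad \bs=\min(\sigma,1),
\end{equation}
with norms taken on a cross section. We show that, for every fixed step and for a large family of fixed smooth forces, the Hausdorff and fractal dimensions of the attractor lie between $cG$ and $CG$ for all small $\nu$. Thus helical flows in a pipe have more degrees of freedom than planar periodic flows can have, however large the step. In an annular pipe, the largest dimension compatible with a given $G$ is
\[
 0\quad\text{if }\ \bs^2G\le c,\qquad\qquad \text{of order }\ \bs\,G\quad\text{if }\ \bs^2G\ge C,
\]
with constants independent of $\sigma$. This is the Landau-Lifshitz count: $\bs$ is, in order of magnitude, the area of the surface formed by the helices, and $G^{-1/2}$ is the dissipation length. In the circular pipe we prove the same law for $\sigma\ge1$. For small steps in the circular pipe our result is incomplete. We find the sharp threshold $\sigma^2G\sim1$ for circularly symmetric forces, but above it our bounds are $c\,\sigma G$ and $C\sigma^{1/2}G$.

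There are two main difficulties. For the upper bound, the kinetic energy does not see that the axial velocity becomes passive when $\sigma$ is large. We replace it by a combination of the energy and the $L^2$ norm of the helical swirl, a quantity transported by ideal flows \cite{D,ET}. This is related to the weighted energies of \cite{JH}. For the lower bound, we have to count eigenvalues of an operator that is not self-adjoint. We linearize at flows directed along the helices, which are subject to the centrifugal instability of Rayleigh and of Leibovich and Stewartson \cite{LS}; see \cite{AO} for a rigorous construction of inviscid unstable modes. Short-wave packets, as in \cite{LH}, exhibit growth but do not by themselves give eigenvalues. We use them to compute the trace of the linearized semigroup, and then show that stable eigenvalues alone cannot account for its size. Traces are used in a similar way to find scattering poles in \cite{SZ}.

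The rest of the article has five sections. Section \ref{prelim} contains notation and the facts about attractors that we use. In Section \ref{energy} we derive energy estimates adapted to the step. The upper and lower bounds are proved in Sections \ref{upper} and \ref{lower}. In Section \ref{limits} we combine them and discuss the limits $\sigma\to0$ and $\sigma\to\infty$.

\section{Preliminaries and the helical attractor}\label{prelim}

Fix $0\le r_0<1$. Let $D\subset\RR^2$ be the unit disk if $r_0=0$ and the annulus $\{r_0<|y|<1\}$ otherwise, and let $\Omega=D\times\RR$. We use cylindrical coordinates $(r,\theta,x_3)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $r_0$.

Let $\kappa=\sigma/2\pi$. The screw motions of step $\sigma$ are generated by
\[
 \xi=(x_2,-x_1,\kappa)=-re_\theta+\kappa e_3 .
\]
We have $w\cdot\nabla\xi=Jw$, where $Jw=(w_2,-w_1,0)$. A function $g$ is \emph{helical} if $\xi\cdot\nabla g=0$, and a vector field $u$ is helical if $\xi\cdot\nabla u=Ju$. A helical function has the same integral over every slice $D\times\{x_3\}$. We write $\int$ for this integral, and $(\cdot,\cdot)$, $\|\cdot\|$ for the corresponding $L^2$ product and norm. The gradient is always three-dimensional. Since helical objects are $\sigma$-periodic in $x_3$, we may integrate by parts in all three variables. The Poincar\'e inequality and the Ladyzhenskaya inequality
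\begin{equation}\label{lady}
 \|u\|_{L^4}^2\le C\|u\|\,\|\nabla u\|
\end{equation}
hold for helical fields vanishing on $\pa\Omega$, because they hold on a slice.

Let $\cJ=\pa_\theta+J$. This operator differentiates the cylindrical components of a field in $\theta$. For helical fields $\kappa\pa_3u=\cJ u$, so that
\begin{equation}\label{grad}
 \|\nabla u\|^2=\|\nabla_yu\|^2+\kappa^{-2}\|\cJ u\|^2 .
\end{equation}
We say that $u$ is in \emph{mode} $n\in\mathbb Z$ if $\cJ u=inu$. Its cylindrical components are then functions of $r$ multiplied by $e^{in(\theta+x_3/\kappa)}$. Fields in mode $0$ are called \emph{circularly symmetric}; they are helical for every step. We write $u=\bar u+\tilde u$, where $\bar u$ is the part in mode $0$. By \eqref{grad},
\begin{equation}\label{osc}
 \|\tilde u\|\le\kappa\|\nabla u\|.
\end{equation}

Let $H$ and $V$ be the closures, in $L^2$ and in $H^1$, of the smooth divergence-free helical fields that vanish near $\pa\Omega$. The orthogonal complement of $H$ among helical fields consists of the gradients of helical functions. We denote by $P$ the projection onto $H$. If $u\in H$, the radial component of $\bar u$ vanishes.

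Given a time-independent helical force $f\in L^2$, we consider helical solutions of
\begin{equation}\label{NS}
 \pa_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \dive u=0,\qquad u|_{\pa\Omega}=0 .
\end{equation}
The pressure is helical; a mean pressure gradient is regarded as part of $f$. Replacing $u$, $t$, $f$ by $u/\nu$, $\nu t$, $f/\nu^2$ leaves $G$ unchanged, so we take $\nu=1$ in all proofs. The linearization at $u$ is
\[
 L(u)\delta=P(\Delta\delta-u\cdot\nabla\delta-\delta\cdot\nabla u).
\]

Problem \eqref{NS} has a steady solution, and it defines a semigroup on $H$ with a compact global attractor $\cA\subset V$, on which the semigroup is uniformly differentiable. We refer to \cite{MTL}; thanks to \eqref{lady}, the proofs are those of the planar theory in \cite[Chapters III and VI]{T}. We use two general facts about the Hausdorff and fractal dimensions, which satisfy $\dim_H\cA\le\dim_F\cA$.

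The first is the trace formula \cite[Theorem V.3.3]{T}. Let $(\cdot,\cdot)_*$ be any equivalent scalar product on $H$, and set
\[
 q_N=\limsup_{T\to\infty}\ \sup_{u(0)\in\cA}\frac1T\int_0^T\sup\sum_{j=1}^N\big(L(u(t))\delta_j,\delta_j\big)_*\,dt,
\]
the inner supremum being over families in $V$ orthonormal for $(\cdot,\cdot)_*$. If $q_N<0$, then
\begin{equation}\label{CFT}
 \dim_F\cA\le N\max_{1\le j\le N}\Big(1+\frac{(q_j)_+}{|q_N|}\Big).
\end{equation}

The second concerns a steady solution $u$. If $L(u)$ has at least $N$ eigenvalues with positive real part, counted with algebraic multiplicity, then $\cA$ contains a local unstable manifold of dimension at least $N$, see \cite{BV}. Hence $\dim_H\cA\ge N$.

\section{Energy estimates adapted to the step}\label{energy}

We introduce two symmetric matrix fields $S$ and $\Lambda=S^{1/2}$. They depend on a large absolute constant $M$, to be fixed in Lemma \ref{Slemma}. If $\kappa^2<M$, both are the identity and we set $\lambda=1$. If $\kappa^2\ge M$, let
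\[
 b=\xi/\kappa,\qquad m=|b|^2=1+r^2/\kappa^2,\qquad \alpha=\sqrt M/\kappa\le1,
\]
and define
\[
 Su=u-(1-\alpha^2)(u\cdot b)\,b .
\]
Writing $u=v+gb$ with $v\cdot b=0$, we have
\begin{equation}\label{lambda}
 Su=v+\lambda^2gb,\qquad \Lambda u=v+\lambda gb,\qquad
 \lambda^2=\alpha^2\Big(1+\frac{r^2}{\kappa^2}-\frac{r^2}{M}\Big).
\end{equation}
Thus $\lambda/\alpha=1+O(1/M)$ in $C^1$. Both matrices map helical fields to helical fields. We set
\[
 (u,u')_*=(u,Su'),\qquad \|u\|_*=\|\Lambda u\|.
\]

\begin{lemma}\label{Slemma}
The constant $M$ can be chosen so that the following hold for every $\sigma>0$ and all $u,u'\in V$.
\begin{enumerate}
\item $S$ maps $V$ into $V$, $P$ is orthogonal for $(\cdot,\cdot)_*$, and $\|f\|_*\le CG$.
\item $(\nabla u,\nabla Su)\ge c\|\nabla\Lambda u\|^2$ and $|(\nabla u,\nabla Su')|\le C\|\nabla\Lambda u\|\,\|\nabla\Lambda u'\|$.
\item $(u\cdot\nabla u,Su)=0$.
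\item There is a function $Q_u$ with $\|Q_u\|\le C\|\nabla\Lambda u\|$ such that, at almost every point and for every $\delta\in\RR^3$,
\[
 |(\delta\cdot\nabla Su)\cdot\delta|\le Q_u\,|\Lambda\delta|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All statements are standard when $S$ is the identity, so let $\kappa^2\ge M$.

(1) The function $\eta=u\cdot b$ is helical, so $\dive(\eta b)=0$ and $Su\in V$. If $p$ is helical then $S\nabla p=\nabla p$, hence $(\nabla p,u)_*=0$. Finally, \eqref{lambda} gives $|\Lambda f|\le C(|f_H|+|f_3|/\kappa)$.

(2) If $v\cdot b=0$ and $g,g'$ are functions, then
\begin{align*}
 \nabla v:\nabla(gb)&=\textstyle\sum_i\big(g\,\pa_ib\cdot\pa_iv-\pa_ig\,\pa_ib\cdot v\big),\\
 \nabla(gb):\nabla(g'b)&=m\nabla g\cdot\nabla g'+\tfrac12\nabla m\cdot\nabla(gg')+2\kappa^{-2}gg'.
\end{align*}
Since $|\nabla b|\le2/\kappa$, Poincar\'e's inequality yields
\begin{align*}
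 |(\nabla v,\nabla(gb))|&\le CM^{-1/2}\alpha\,\|\nabla v\|\,\|\nabla g\|,\\
 |(\nabla(gb),\nabla(g'b))-(\nabla g,\nabla g')|&\le CM^{-1}\|\nabla g\|\,\|\nabla g'\|.
\end{align*}
Together with \eqref{lambda}, these show that $(\nabla u,\nabla Su)$ and $\|\nabla\Lambda u\|^2$ are both equal to
\begin{equation}\label{equiv}
 \big(1+O(M^{-1/2})\big)\big(\|\nabla v\|^2+\alpha^2\|\nabla g\|^2\big).
\end{equation}
We fix $M\ge1$ so that the first factor lies in $[1/2,2]$. The bilinear bound follows from the same two inequalities.

(3) We have $(u\cdot\nabla u)\cdot b=u\cdot\nabla\eta-\kappa^{-1}u\cdot Ju=u\cdot\nabla\eta$. Therefore
\[
 (u\cdot\nabla u,Su)=\tfrac12\int u\cdot\nabla\big(|u|^2-(1-\alpha^2)\eta^2\big)=0 .
\]

(4) Write $Su=v+g_1b$ with $g_1=\lambda^2g$, and $\delta=w+sb$ with $w\cdot b=0$. Using $b\cdot\nabla Su=\kappa^{-1}JSu$ and the antisymmetry of $J$, we find
\begin{gather*}
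 (w\cdot\nabla Su)\cdot w=(w\cdot\nabla v)\cdot w,\qquad (b\cdot\nabla Su)\cdot b=\kappa^{-1}b\cdot Jv,\\
 (w\cdot\nabla Su)\cdot b+(b\cdot\nabla Su)\cdot w=w\cdot\nabla(mg_1)-2\kappa^{-1}Su\cdot Jw .
\end{gather*}
Now $|Jb|\le1/\kappa\le\alpha$, and $|\Lambda\delta|^2$ is comparable to $|w|^2+\alpha^2s^2$. So we may take
$Q_u=C\big(|\nabla v|+|v|+\alpha|\nabla g|+\alpha|g|\big)$, and \eqref{equiv} bounds its norm.
\end{proof}

Testing \eqref{NS} with $Su$ gives $\frac{d}{dt}\|u\|_*^2+c\|\nabla\Lambda u\|^2\le CG^2$. Consequently,
\begin{equation}\label{avg}
 \limsup_{T\to\infty}\ \sup_{u(0)\in\cA}\frac1T\int_0^T\|Q_{u(t)}\|^2\,dt\le CG^2,
\end{equation}
and $\|Q_u\|\le CG$ for steady solutions. Next, apply Lemma \ref{Slemma}(3) to $u+s\delta$ and take the coefficient of $s^2$. This gives
\[
 (u\cdot\nabla\delta+\delta\cdot\nabla u,S\delta)=-(\delta\cdot\nabla\delta,Su)=\int(\delta\cdot\nabla Su)\cdot\delta,
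\]
and hence
\begin{equation}\label{lin}
 (L(u)\delta,\delta)_*\le-c\|\nabla\Lambda\delta\|^2+\int Q_u|\Lambda\delta|^2,\qquad u,\delta\in V.
\end{equation}

We can now identify the regime in which the dynamics is trivial.

\begin{proposition}\label{trivial}
There is $c>0$ such that all helical solutions converge exponentially to one steady solution in each of the following cases:
\begin{enumerate}
\item $G\le c$;
\item $\sigma\le1$, $\sigma^2G\le c$, and $f$ is circularly symmetric;
\item $\sigma\le1$, $\sigma^2G\le c$, and $r_0>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be a steady solution and $u+\delta$ any solution. By Lemma \ref{Slemma}(3), $\frac12\frac d{dt}\|\delta\|_*^2=(L(u)\delta,\delta)_*$. In case (1), the last term in \eqref{lin} is at most $CG\|\nabla\Lambda\delta\|^2$ by \eqref{lady}, and we are done.

In the other cases $S$ is the identity. It suffices to find a steady solution $u$ such that
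\begin{equation}\label{goal}
 \Big|\int(\delta\cdot\nabla u)\cdot\delta\Big|\le C\kappa^2G\,\|\nabla\delta\|^2,\qquad\delta\in V.
\end{equation}
Let $U=U_\theta(r)e_\theta+U_3(r)e_3\in V$ solve $-\Delta U=\bar f_\theta e_\theta+\bar f_3e_3$. It is a steady solution with force $\bar f$, because $U\cdot\nabla U$ and $\bar f_re_r$ are gradients. We have
\[
 (\delta\cdot\nabla U)\cdot\delta=\delta_r\big(r(U_\theta/r)'\delta_\theta+U_3'\delta_3\big),
 \qquad |r(U_\theta/r)'|+|U_3'|\le CG .
\]
For $r_0>0$ the bound follows from $H^2\subset C^1$ on an interval. For $r_0=0$ it follows from the Cauchy-Schwarz inequality and the formulas
\[
 r^3(U_\theta/r)'=-\int_0^r\bar f_\theta\,s^2ds,\qquad rU_3'=-\int_0^r\bar f_3\,s\,ds .
\]
Since $\bar\delta_r=0$, only $\tilde\delta$ contributes to $\int(\delta\cdot\nabla U)\cdot\delta$. By \eqref{osc}, $U$ satisfies \eqref{goal}. This settles case (2).

In case (3), let $u=U+w$ be a steady solution. Testing the equation for $w$ with $w$ gives
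\[
 \|\nabla w\|^2=(\tilde f,\tilde w)-\int(w\cdot\nabla U)\cdot w\le C\kappa G\|\nabla w\|+C\kappa^2G\|\nabla w\|^2,
\]
so $\|\nabla w\|\le C\kappa G$. Moreover $\int(\bar\delta\cdot\nabla w)\cdot\bar\delta=0$, since only $\bar w$ contributes and $\bar\delta\cdot\nabla\bar w$ is radial. In the annulus $\|\bar\delta\|_{L^\infty}\le C\|\nabla\delta\|$. By \eqref{lady} and \eqref{osc},
\[
 \Big|\int(\delta\cdot\nabla w)\cdot\delta\Big|
 \le C\|\nabla w\|\big(\|\bar\delta\|_{L^\infty}\|\tilde\delta\|+\|\tilde\delta\|_{L^4}^2\big)
 \le C\kappa^2G\|\nabla\delta\|^2 .
\]
Hence $u$ satisfies \eqref{goal}.
\end{proof}

\section{Upper bounds for the dimension}\label{upper}

We need Lieb-Thirring inequalities that keep track of the step. Inequalities of this kind for elongated tori appear in \cite{Z}. Our proof follows the method of Rumin \cite{R}.

\begin{lemma}\label{LT}
Let $W_1,\dots,W_N$ be $L^2$-orthonormal helical fields in $H^1$ that vanish on $\pa\Omega$. Set $\varrho=\sum|W_j|^2$ and $\mathcal E=\sum\|\nabla W_j\|^2$. Then
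\[
 \mathcal E\ge c\int\varrho^2,\qquad \mathcal E\ge c\min(N^3,N^2/\bs).
\]
If $r_0>0$, we also have $\mathcal E\ge c\int\min(\varrho^3,\varrho^2/\bs)$.
\end{lemma}

\begin{proof}
Restrict the fields to the slice $x_3=0$ and extend them by zero to $\RR^2$. By \eqref{grad}, $\|\nabla W\|^2$ is the quadratic form of $-\Delta_y-\kappa^{-2}\cJ^2$ on $L^2(\RR^2;\mathbb C^3)$. Let $\Pi_E$ be the spectral projection of this operator onto $[0,E]$. Set $\mathsf n(E,y)=\sum_l|e_l(y)|^2$, where $(e_l)$ is an orthonormal basis of the range of $\Pi_E$.

The operators $\Delta_y$ and $\cJ$ commute. So fields in this range have Fourier transform supported in the ball of radius $\sqrt E$, and contain only modes $|n|\le\kappa\sqrt E$. The first property gives $\mathsf n\le CE$. If $w$ is such a field in a single mode, then $|w|$ is radial and
\[
 r|w|^2\le2\int_r^\infty|w|\,|\pa_rw|\,s\,ds\le C\sqrt E\,\|w\|^2 .
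\]
Thus each mode contributes at most $C\sqrt E/r$ to $\mathsf n$. For $y\in D$ we obtain
\begin{equation}\label{dos}
 \mathsf n(E,y)\le CE,\qquad \mathsf n(E,y)\le C(\sqrt E+\bs E)/r ,
\end{equation}
where for $\sigma\ge1$ the second bound follows from the first.

By the spectral theorem, $\mathcal E=\int_0^\infty\sum_j\|(1-\Pi_E)W_j\|^2\,dE$. Bessel's inequality gives $\sum_j|\Pi_EW_j|^2\le\mathsf n$ and $\sum_j\|\Pi_EW_j\|^2\le\int_D\mathsf n$. Therefore
\[
 \mathcal E\ge\int_D\int_0^\infty\big(\sqrt\varrho-\sqrt{\mathsf n}\big)_+^2\,dE\,dy,
 \qquad
 \mathcal E\ge\int_0^\infty\Big(N-\int_D\mathsf n\,dy\Big)_+dE .
\]
We insert \eqref{dos}, noting that $1/r$ is integrable on $D$ and is bounded if $r_0>0$. Keeping only those $E$ for which $\mathsf n\le\varrho/4$, or $\int_D\mathsf n\le N/2$, gives the three inequalities.
\end{proof}

\begin{theorem}\label{upperthm}
For every $\sigma>0$, $\nu>0$ and every helical force $f\in L^2$,
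\[
 \dim_F\cA\le
 \begin{cases}
 C\,(\bs\,G+G^{1/2}),&r_0>0,\\
 C\,(\bs^{1/2}G+G^{2/3}),&r_0=0.
 \end{cases}
\]
\end{theorem}

\begin{proof}
By Proposition \ref{trivial}(1) we may assume $G\ge c$. If $\delta_1,\dots,\delta_N\in V$ are orthonormal for $(\cdot,\cdot)_*$, then Lemma \ref{LT} applies to $W_j=\Lambda\delta_j$. By \eqref{lin},
\[
 \sum_j(L(u)\delta_j,\delta_j)_*\le-c\,\mathcal E+\int Q_u\varrho .
\]
For any $\epsilon>0$, Young's inequality bounds $Q\varrho$ by each of
\[
 \epsilon\varrho^2+C_\epsilon Q^2\qquad\text{and}\qquad
 \epsilon\min(\varrho^3,\varrho^2/\bs)+C_\epsilon(Q^{3/2}+\bs Q^2).
\]
We use the first bound if $r_0=0$ and the second if $r_0>0$. With \eqref{avg}, this gives
\[
 q_N\le-c\min(N^3,N^2/\bs)+Y,\qquad
 Y=\begin{cases}C(G^{3/2}+\bs G^2),&r_0>0,\\ CG^2,&r_0=0.\end{cases}
\]
Let $N$ be the least integer with $c\min(N^3,N^2/\bs)\ge2Y$. Then $q_N\le-Y$ and $q_j\le Y$ for all $j$, so \eqref{CFT} yields
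\[
 \dim_F\cA\le2N\le C\big(Y^{1/3}+(\bs Y)^{1/2}\big).
\]
For $r_0=0$ this is the claim. For $r_0>0$ it remains to note that $\bs^{1/3}G^{2/3}$ and $\bs^{1/2}G^{3/4}$ are weighted geometric means of $G^{1/2}$ and $\bs G$.
\end{proof}

\section{Unstable modes of flows along the helices}\label{lower}

Let $a=a(r)$ be a real function that is smooth on $\overline D$, vanishes on $\pa D$ and is not identically zero. In this section constants may depend on $a$, but never on $\sigma$. We consider the smooth, circularly symmetric force
\begin{equation}\label{force}
 f_a=-\Delta(a\xi)=(ra''+3a')\,e_\theta-\kappa\,(a''+a'/r)\,e_3 .
\end{equation}
Its horizontal part is nonzero and independent of $\sigma$. Hence its Grashof number satisfies
\begin{equation}\label{Gnu}
 c\,\nu^{-2}\le G\le C\nu^{-2}.
\end{equation}
We write $h$ for the original viscosity, so that after rescaling to $\nu=1$ the force is $h^{-2}f_a$. The field $u=h^{-2}a\xi$ is then a steady solution, since $a\xi\cdot\nabla(a\xi)=-a^2re_r$ is a gradient. For helical $\delta$ we have $\xi\cdot\nabla\delta=J\delta$, so transport by $u$ is of order zero:
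\[
 \cL\delta:=h^2L(u)\delta=P(h^2\Delta\delta-B\delta),\qquad B\delta=2aJ\delta+a'\delta_r\,\xi .
\]

Let $\rho=r^2+\kappa^2$ and $\varpi=|\Lambda\xi|=\lambda\sqrt\rho$. Then $cr\le\varpi\le C$. The fields
\[
 e_r,\qquad e_\perp=\frac{\kappa e_\theta+re_3}{\sqrt\rho},\qquad e_\xi=\frac\xi\varpi
\]
are orthonormal for the pointwise product $\Lambda w\cdot\Lambda w'$. From $Je_r=-e_\theta$, $Je_\theta=e_r$ and $e_\theta=\kappa\rho^{-1/2}e_\perp-r\rho^{-1}\xi$ we compute
\begin{equation}\label{B}
 Be_r=-p_0e_\perp+p_1e_\xi,\qquad Be_\perp=p_0e_r,\qquad Be_\xi=-p_2e_r,
\end{equation}
where
\[
 p_0=\frac{2a\kappa}{\sqrt\rho},\qquad p_1=\varpi\Big(a'+\frac{2ar}\rho\Big),\qquad p_2=\frac{2ar}\varpi .
\]
These coefficients are bounded uniformly in $r$ and $\sigma$. The square of the centrifugal growth rate is
\[
 \Gamma(r):=-p_1p_2=-2ar\Big(a'+\frac{2ar}\rho\Big)\ge-\frac{(a^2r^4)'}{r^3}.
\]
The function $a^2r^4$ is positive somewhere and vanishes at $r=1$. So there are a compact interval $I\subset(r_0,1)$ of positive length and $\gamma>0$, both independent of $\sigma$, with
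\begin{equation}\label{unstable}
 \Gamma\ge\gamma^2\quad\text{on }I .
\end{equation}

The operator $\cL$ preserves each mode. Let $X_n$ be the space of all complex helical $L^2$ fields in mode $n$, with the product $(\cdot,\cdot)_*$. Let $H_n$ and $V_n$ be its intersections with the complexifications of $H$ and $V$. We give $V_n$ the norm
\[
 \|\delta\|_h^2=\|\Lambda\delta\|^2+h^2\|\nabla\Lambda\delta\|^2,\qquad 0<h\le1,
\]
and denote by $\iota:V_n\to X_n$ the inclusion. Let $T_t=e^{t\cL}P$, acting on $X_n$.

\begin{lemma}\label{semigroup}
There are constants $\beta>0$ and $C(t)$, independent of $\sigma$, $h$ and $n$, with the following properties. For $t>0$, $\|T_t\|\le e^{\beta t}$ and $T_t=\iota\,\Theta_t\,\iota^*$, where $\|\Theta_t\|_{V_n\to V_n}\le C(t)$. For every bounded real function $\chi(r)$, the Hilbert-Schmidt norm of $\chi\iota$ satisfies
\begin{equation}\label{HS}
 \|\chi\iota\|_{HS}^2\le\frac Ch\int_{r_0}^1\chi^2\,dr .
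\end{equation}
In particular, $T_t$ is of trace class, with trace norm $\|T_t\|_1\le C(t)/h$.
\end{lemma}

\begin{proof}
The operator $-\cL$ on $H_n$ is associated with the form
\[
 \mathfrak a(\delta,\delta')=h^2(\nabla\delta,\nabla S\delta')+(B\delta,\delta')_* .
\]
By Lemma \ref{Slemma} and \eqref{B},
\[
 |\mathfrak a(\delta,\delta')|\le C\|\delta\|_h\|\delta'\|_h,\qquad
 \re\mathfrak a(\delta,\delta)\ge c\|\delta\|_h^2-\beta\|\delta\|_*^2 .
\]
By the standard theory of sectorial forms, $\cL$ generates an analytic semigroup of norm at most $e^{\beta t}$, which maps $V_n'$ to $V_n$ with a norm depending only on $t$, $c$, $C$ and $\beta$. Identifying $V_n'$ with $V_n$ by the Riesz map gives the factorization.

If $\delta\in V_n$ and $W=\Lambda\delta$, then $|W|$ is radial and
\[
 r|W|^2\le2\int_r^1|W|\,|\pa_rW|\,s\,ds\le Ch^{-1}\|\delta\|_h^2 .
\]
Hence $\sum_l|\Lambda\delta_l|^2\le C/(hr)$ for an orthonormal basis $(\delta_l)$ of $V_n$. Multiplying by $\chi^2$ and integrating gives \eqref{HS}.
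\end{proof}

We now fix a small $\epsilon\in(0,1)$, to be chosen later, and consider the modes with
\begin{equation}\label{range}
 \epsilon\le\frac{hn}{\min(\kappa,1)}\le2\epsilon .
\end{equation}
For $k\in\RR$ we set
\begin{gather*}
 \Phi_k=e^{i(kr/h+n\theta+nx_3/\kappa)},\qquad \mu(r)=\frac{hn\sqrt\rho}{\kappa r},\qquad K=\sqrt{k^2+\mu^2},\\
 e_K=\frac{ke_r+\mu e_\perp}K,\qquad e_\tau=\frac{\mu e_r-ke_\perp}K .
\end{gather*}
Then $\Phi_k$ is helical and $h\nabla\Phi_k=iK\Phi_ke_K$. Let $F$ be a compact subset of $(r_0,1)$. By \eqref{range},
\begin{equation}\label{mu}
 c_F\,\epsilon\le\mu\le C_F\,\epsilon\quad\text{on }F .
\end{equation}
Moreover, $\mu$, $\varpi$, $1/\varpi$, the $p_i$ and the components of $e_\perp$ have all their derivatives bounded on $F$, uniformly in $\sigma$. From \eqref{B},
\begin{equation}\label{Btau}
 Be_\tau=-p_0e_K+\frac\mu Kp_1e_\xi,\qquad Be_\xi=-p_2\Big(\frac\mu Ke_\tau+\frac kKe_K\Big).
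\end{equation}
This leads to the matrix
\[
 \ell(r,k)=\begin{pmatrix}-K^2&p_2\mu/K\\-p_1\mu/K&-K^2\end{pmatrix},\qquad
 \tr e^{t\ell}=2e^{-tK^2}\cosh\Big(\frac{t\mu\sqrt\Gamma}K\Big).
\]

\begin{lemma}\label{packet}
Let $z_1,z_2,z_3$ be smooth functions of $r$ supported in $F$, and let $(y_1,y_2)=e^{t\ell}(z_1,z_2)$. If \eqref{range} holds and $|k|\le k_*$, then
\[
 \big\|T_t\big[\Phi_k(z_1e_\tau+z_2e_\xi+z_3e_K)\big]-\Phi_k(y_1e_\tau+y_2e_\xi)\big\|_*\le C'h .
\]
Here $C'$ depends only on $a$, $t$, $\epsilon$, $F$, $k_*$ and the $C^3$ norms of the $z_i$.
\end{lemma}

\begin{proof}
We write $O(h)$ for a field whose norm $\|\cdot\|_*$ is at most $C'h$. For any smooth $z$ supported in $F$,
\begin{equation}\label{gradient}
 \Phi_kze_K=\nabla\Big(\frac{h\Phi_kz}{iK}\Big)+O(h),\qquad\text{so that}\qquad P(\Phi_kze_K)=O(h).
\end{equation}
Define
\[
 \delta=\Phi_k\Big[y_1e_\tau+y_2e_\xi+\frac{ih}{r\mu}\,\pa_r\Big(\frac{r\mu y_1}K\Big)e_\perp\Big].
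\]
The divergence of the first term is $r^{-1}\Phi_k\,\pa_r(r\mu y_1/K)$. The second term is divergence free, and the divergence of the third cancels that of the first. Hence $\delta(t)$ lies in the domain of $\cL$.

If $Z$ is any of the fields in the bracket, then
\[
 h^2\Delta(\Phi_kZ)=\Phi_k\Big(-K^2Z+\frac{ihk}rZ+2ihK\,e_K\cdot\nabla Z+h^2\Delta Z\Big).
\]
The last three terms are $O(h)$ uniformly in $\sigma$. For the term containing $e_\xi=\xi/\varpi$, this is because $\Lambda\xi$ and $\nabla\xi$ are bounded. By \eqref{Btau} and the definition of $\ell$, it follows that
\[
 \pa_t\delta-h^2\Delta\delta+B\delta=\Phi_kze_K+O(h)
\]
for a smooth amplitude $z$ with uniformly bounded first derivative. By \eqref{gradient}, $\pa_t\delta-\cL\delta=O(h)$, and the projection of the initial field in the statement is $\delta(0)+O(h)$. Duhamel's formula completes the proof.
\end{proof}

\begin{proposition}\label{trace}
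For every $t>0$ and $\epsilon\in(0,1)$ there is $h_0>0$, independent of $\sigma$, such that if $h\le h_0$ and \eqref{range} holds, then
\[
 \Big|\,2\pi h\tr T_t-\int_{r_0}^1\int_\RR\tr e^{t\ell(r,k)}\,dk\,dr\,\Big|\le1 .
\]
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty((r_0,1))$ with $0\le\chi\le1$, and let $\chi_1=(1-\chi^2)^{1/2}$. By cyclicity of the trace,
\[
 \tr T_t=\tr(\chi T_t\chi)+\tr(\chi_1T_t\chi_1).
\]
By Lemma \ref{semigroup}, the last term is at most $C(t)h^{-1}\int\chi_1^2\,dr$ in absolute value.

Let $d=1-r_0$ and $k_j=2\pi hj/d$. The fields
\[
 \varphi_{j,e}=(2\pi d\,r)^{-1/2}\,\Phi_{k_j}\,e,\qquad j\in\mathbb Z,\quad e\in\{e_r,e_\perp,e_\xi\},
\]
form an orthonormal basis of $X_n$. Therefore
\[
 \tr(\chi T_t\chi)=\sum_{j,e}(T_t\chi\varphi_{j,e},\chi\varphi_{j,e})_* .
\]
Fix $k_*\ge1$. For $|k_j|>k_*$, one integration by parts in $r$ gives
\[
 |(\chi\varphi_{j,e},\delta)_*|\le C_\chi\frac h{|k_j|}\big(\|\Lambda\delta\|+\|\nabla\Lambda\delta\|\big)
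 \le\frac{C_\chi}{|k_j|}\,\|\delta\|_h,\qquad\delta\in V_n .
\]
In other words, $\|\iota^*\chi\varphi_{j,e}\|_h\le C_\chi/|k_j|$. By the factorization of $T_t$, these terms contribute at most $C(t)C_\chi^2/(hk_*)$ in total.

For $|k_j|\le k_*$ we apply Lemma \ref{packet} with $F=\supp\chi$. Up to $O(h)$, the operator $T_t$ multiplies the amplitude by a matrix which equals $e^{t\ell}\oplus0$ in the orthonormal frame $(e_\tau,e_\xi,e_K)$. Hence
\[
 \sum_e(T_t\chi\varphi_{j,e},\chi\varphi_{j,e})_*=\frac1d\int_{r_0}^1\chi^2\tr e^{t\ell(r,k_j)}\,dr+O(h).
\]
By \eqref{mu}, the integral is a uniformly Lipschitz function of $k_j$. Summing over $j$ and comparing the Riemann sum with its integral, we obtain
\[
 \Big|2\pi h\tr T_t-\int_{r_0}^1\int_{-k_*}^{k_*}\chi^2\tr e^{t\ell}\,dk\,dr\Big|
 \le C(t)\Big(\int\chi_1^2\,dr+\frac{C_\chi^2}{k_*}\Big)+C'h .
\]
Since $|\tr e^{t\ell}|\le2e^{Ct-tk^2}$, removing $\chi$ and $k_*$ from the double integral costs at most $C(t)\big(\int\chi_1^2\,dr+1/k_*\big)$. We conclude by choosing $\chi$, then $k_*$, and then $h_0$.
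\end{proof}

We are now ready to count eigenvalues.

\begin{theorem}\label{lowerthm}
Let $f=f_a$ be given by \eqref{force}. There are $c_a,C_a>0$, independent of $\sigma$ and $\nu$, such that
\[
 \dim_H\cA\ge c_a\,\bs\,G\qquad\text{whenever}\qquad\bs^2G\ge C_a .
\]
\end{theorem}

\begin{proof}
By \eqref{mu}, $c_I\epsilon\le\mu\le C_I\epsilon$ on $I$. For $r\in I$ and $|k|\le c_I\epsilon$ we thus have $\mu/K\ge1/\sqrt2$ and $K^2\le2C_I^2\epsilon^2$. We fix $\epsilon$ so small that $\gamma/\sqrt2-2C_I^2\epsilon^2\ge\gamma/2$. By \eqref{unstable}, $\tr e^{t\ell}\ge e^{\gamma t/2}$ on this rectangle. Everywhere else $\tr e^{t\ell}\ge-2e^{-tk^2}$, because $\Gamma$ is real. Proposition \ref{trace} now gives, for $t\ge1$ and $h\le h_0(t)$,
\begin{equation}\label{big}
 \re\tr T_t\ge h^{-1}\big(c\,e^{\gamma t/2}-C\big),
\end{equation}
with $c$ and $C$ independent of $t$.

Let $\zeta_l$ be the eigenvalues of $\cL$ on $H_n$, repeated according to algebraic multiplicity, and let $N_n$ of them have positive real part. The nonzero eigenvalues of $T_t$ are the $e^{t\zeta_l}$, and $\re\zeta_l\le\beta$. Lidskii's theorem states that the trace of a trace-class operator is the sum of its eigenvalues, and Weyl's inequality bounds the sum of their moduli by the trace norm, see \cite{S}. For $t\ge1$ we therefore have
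\[
 |\tr T_t|\le N_ne^{\beta t}+\sum_{\re\zeta_l\le0}|e^{\zeta_l}|
 \le N_ne^{\beta t}+\|T_1\|_1\le N_ne^{\beta t}+\frac{C}h .
\]
The last constant does not depend on $t$. Comparing with \eqref{big}, we can fix $t$, independently of $\sigma$, so that $N_ne^{\beta t}\ge1/h$ for all $h\le h_0(t)$.

Thus each mode in the range \eqref{range} has at least $c/h$ unstable eigenvalues. By \eqref{Gnu}, the hypothesis with $C_a$ large ensures both that $h\le h_0(t)$ and that this range contains at least $c\bs/h$ integers. So $L(u)$ has at least $c\bs/h^2\ge c_a\bs G$ eigenvalues with positive real part, and the result follows from Section \ref{prelim}.
\end{proof}

\section{The sharp dimension and the limits $\sigma\to0$ and $\sigma\to\infty$}\label{limits}

Let $\mathfrak D(\sigma,G)$ be the supremum of $\dim_F\cA$ over all viscosities and helical forces whose Grashof number \eqref{Gdef} is at most $G$.

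\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item Fix $\sigma>0$, $r_0\in[0,1)$ and any force $f_a$ of the form \eqref{force}. There are positive constants $c'$ and $C'$ such that, for all sufficiently small $\nu$,
\[
 c'G\le\dim_H\cA\le\dim_F\cA\le C'G .
\]
\item Suppose that $r_0>0$ and $\sigma>0$, or that $r_0=0$ and $\sigma\ge1$. With constants depending only on $r_0$, we have $\mathfrak D(\sigma,G)=0$ if $\bs^2G\le c$, and
\[
 c\,\bs\,G\le\mathfrak D(\sigma,G)\le C\,\bs\,G\qquad\text{if }\ \bs^2G\ge C .
\]
\item If $r_0=0$, $\sigma\le1$ and $\sigma^2G\ge C$, then $c\,\sigma G\le\mathfrak D(\sigma,G)\le C\sigma^{1/2}G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vanishing of $\mathfrak D$ is Proposition \ref{trivial}. The upper bounds follow from Theorem \ref{upperthm}, since $\bs^2G\ge1$ implies $G^{1/2}\le\bs G$ and $G^{2/3}\le\bs^{1/2}G$. The lower bounds follow from Theorem \ref{lowerthm}. In (2) and (3) we fix one profile $a$ and choose $\nu$ so that the Grashof number is exactly $G$.
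\end{proof}

It was conjectured in \cite{LMNNT} that helical flows of small step approach circularly symmetric planar flows. The next statement gives the range of parameters in which this is true for large times, in both geometries.

\begin{corollary}\label{small}
Let $\sigma\le1$. If $f$ is circularly symmetric and $\sigma^2G\le c$, then every helical solution converges exponentially to the circularly symmetric steady flow. If $f=f_a$ and $\sigma^2G\ge C_a$, then this flow is unstable, and the attractor has dimension at least $c_a\sigma G\ge c_aC_a^{1/2}G^{1/2}$.
\end{corollary}

This is Proposition \ref{trivial}(2) together with Theorem \ref{lowerthm}. The forces $f_a$ converge smoothly as $\sigma\to0$, so the failure is not caused by small scales in the forcing. The limits $\sigma\to0$ and $\nu\to0$ do not commute: as $\sigma$ increases by a bounded factor near $G^{-1/2}$, the dimension passes from zero to at least a multiple of $G^{1/2}$.

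For large steps, the axial force enters our bounds only through $\|f_3\|/\sigma$. We record the consequence for flow driven by a constant pressure gradient.

\begin{corollary}\label{HP}
Let $r_0=0$ and $f=4\nu^2\,\mathrm{Re}\;e_3$, so that the Hagen-Poiseuille flow $\nu\,\mathrm{Re}\,(1-r^2)e_3$ solves \eqref{NS}. For $\sigma\ge1$,
\[
 \dim_F\cA\le C\,\mathrm{Re}/\sigma .
\]
If $\sigma\ge C\,\mathrm{Re}$, or if $\sigma\le\min(1,c\,\mathrm{Re}^{-1/2})$, this flow attracts all helical solutions, of any size.
\end{corollary}

\begin{proof}
Here $G=4\sqrt\pi\,\mathrm{Re}/(1+\sigma)$. Apply Proposition \ref{trivial} and Theorem \ref{upperthm}.
\end{proof}

\begin{rem}
The weight $1/\sigma$ on the axial force is attained by the forces $f_a$. In terms of the usual Grashof number $G_0=\|f\|/\nu^2$, their attractors in the annular pipe have dimension of order
\[
 \min(\sigma,\sigma^{-1})\,G_0
\]
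as soon as $\min(\sigma^2,\sigma^{-1})\,G_0$ is large. They reduce to a point when the latter quantity is small. Along this family, the dynamics is richest when the step is comparable to the radius of the pipe.
\end{rem}

\begin{rem}
We have not closed the gap in Theorem \ref{main}(3). Near the axis, a helical flow of small step does not behave like a flow in a thin domain, and our estimates do not prevent the dissipation from concentrating there. For the particular case of Hagen-Poiseuille flow, the bound stated in \cite{MTL} is stronger than ours when $\sigma$ is small. Our results also leave open the optimal exponent for strictly planar flows with no-slip walls, since the instability of Section \ref{lower} needs the axial velocity.
\end{rem}

\end{document}
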